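\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=1.3in,right=1.3in,top=1.0in,bottom=1.2in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that an Edge Can Be Sampled\\ Uniformly in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tětek showed that vertex, degree and neighbor queries suffice to sample an exactly uniform edge, in expected time $O(\frac{n}{\sqrt m}\log n)$ on a graph with $n$ vertices and $m$ edges. Eden, Narayanan and Tětek later removed the logarithm by invoking the Nacu--Peres theorem on simulating analytic functions of an unknown probability.

We give a short, self-contained proof of the optimal $O(\frac{n}{\sqrt m})$ bound. The simulation theorem is replaced by one explicit rule: draw neighbors of a vertex until those of low degree are in the majority and, if $k$ of the draws had high degree, accept with probability $\frac{2k+1}{2k+4}$. The rule takes at most two draws in expectation, and its acceptance probability is found by shifting the index of a sum by one.
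\end{abstract}

\section{Introduction}
A sublinear-time algorithm sees its input graph only through queries. Adjacency lists make it easy to pick a random vertex, but many algorithms need a random edge. It is therefore natural to ask what it costs to obtain the second kind of sample from the first.

Eden and Rosenbaum \cite{ER} showed how to sample each edge with probability $(1\pm\epsilon)/m$ in expected time $O(n/\sqrt{\epsilon m})$, and that $\Omega(n/\sqrt m)$ queries are needed. Tětek \cite{Tetek} achieved exact uniformity in expected time $O(\frac{n}{\sqrt m}\log n)$. His proof analyzes a random walk of logarithmic length, and then cancels the remaining error by occasionally processing the whole graph. Eden, Narayanan and Tětek \cite{ENT} reached $O(n/\sqrt m)$ with a shorter argument. Its central step, however, is delegated to a general theorem of Nacu and Peres \cite{NP}, whose proof is much longer than the rest of the argument.

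In this paper we prove the $O(n/\sqrt m)$ bound from scratch. Beyond elementary probability, we use only the formula for the Catalan numbers, and we include its proof.

\section{Preliminaries}
The input is a simple graph $G=(V,E)$ with $n$ vertices and $m\ge1$ edges. In constant time, an algorithm may obtain a uniformly random vertex, the degree $d(v)$ of a vertex $v$, or the $j$-th neighbor of $v$ for $j\le d(v)$. It may also draw a uniform integer from $[r]=\{1,\dots,r\}$ in constant time. As in \cite{Tetek,ENT}, the algorithm is given $m$, or more generally an upper bound $M\ge m$.

We view each edge as a pair of opposite directed edges. It suffices to sample one of the $2m$ directed edges uniformly and drop its direction.

Let $\theta=\lceil\sqrt{8M}\rceil$. Following \cite{ER}, a vertex is \emph{light} if its degree is at most $\theta$, and \emph{heavy} otherwise. A directed edge $(u,v)$ is light or heavy according to the type of $u$. For a heavy vertex $v$, we write $p_v$ for the fraction of its neighbors that are light.

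\section{Our results}
We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
Given $M\ge m$, an exactly uniform edge of $G$ can be sampled in expected time $O(n\sqrt M/m)$. In particular, if $m$ is known up to a constant factor, the expected time is $O(n/\sqrt m)$.
\end{theorem}

This contains the exact sampling theorem of \cite{Tetek} and matches the bound of \cite{ENT}. The proof is in Section~\ref{sec:exact}. The other results of \cite{Tetek} follow immediately, as noted in Section~\ref{sec:consequences}.

\subsection{Techniques}
The outline is that of \cite{ER,ENT}. Light edges are easy to sample uniformly. Following a random light edge leads to a heavy vertex $v$ with probability proportional to $p_vd(v)$, whereas we want it proportional to $d(v)$. As observed in \cite{ENT}, it is enough to accept $v$ with probability proportional to $1/p_v$. We do not know $p_v$, but we can flip a coin of bias $p_v$ by checking whether a random neighbor of $v$ is light.

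What we add is a direct way to carry out this step. The number of draws until the first light neighbor has mean $1/p_v$, but it is unbounded, so it cannot be scaled to a probability. We wait instead until the light draws \emph{outnumber} the heavy ones. If $K$ is the number of heavy draws at that moment, the ratio $C_{K+1}/C_K$ of consecutive Catalan numbers also has mean $1/p_v$, and it is always less than $4$. A quarter of this ratio is our acceptance probability.

\section{Related results}
The random walk analyzed in \cite{Tetek} comes from the work of Eden, Ron and Rosenbaum \cite{ERR} on graphs of bounded arboricity. The resulting $O(\frac{n}{\sqrt m}\log\frac1\epsilon)$ bound for approximate sampling also appears in \cite{TT}. The closest work to ours is \cite{ENT}. Apart from constants and the acceptance test, Algorithm~\ref{alg:attempt} below is their algorithm.

A procedure that turns a coin of unknown bias $p$ into one of bias $f(p)$ is called a Bernoulli factory, and our test is a factory for $1/(4p)$. Nacu and Peres \cite{NP} construct factories for analytic functions by reducing to $f(p)=2p$, which they handle by polynomial approximation. Huber \cite{Huber} gives a more explicit factory for linear functions, based on a random walk run in stages with changing parameters. Closest to our test is the factory for $1/(2p)$ of Liu, Wang, Yin, Zhang and Zhou \cite[Algorithm~6]{LWYZZ}; see also \cite{HLY}. It also runs a walk until a first passage. That walk is driven by an auxiliary simulated coin and is interleaved with further random tests, and the analysis integrates a generating function. Our test uses the given coin directly, makes one decision at the end, and needs no calculus.

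The ingredients of the test are classical. Ratios of lattice path counts were used as unbiased estimators by Girshick, Mosteller and Savage \cite{GMS}. Our stopping rule and its Catalan distribution were recently used to estimate constants such as $\pi$ by Propp \cite{Propp} and by Ekhad and Zeilberger \cite{EZ}. The index shift in Lemma~\ref{lem:test} is a form of the usual identity $C(x)=1+xC(x)^2$ for the Catalan generating function. We are not aware of an earlier use of these facts for this acceptance rule.

\section{Exact sampling}\label{sec:exact}
The sampler runs Algorithm~\ref{alg:attempt} repeatedly, with fresh randomness, until it returns an edge.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
Pick $u\in V$ and $j\in[\theta]$ independently and uniformly. Fail unless $j\le d(u)\le\theta$.\;
Let $v$ be the $j$-th neighbor of $u$.\;
With probability $1/5$, return $(u,v)$.\;
If $v$ is heavy and \texttt{Test}$(v)$ accepts, pick a fresh uniform neighbor $w$ of $v$ and return $(v,w)$. Otherwise fail.\;
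\caption{\texttt{Attempt}}\label{alg:attempt}
\end{algorithm}

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
Draw independent uniform neighbors of $v$, stopping as soon as more of the draws are light than heavy. Let $K$ be the number of heavy draws.\;
Accept with probability $\frac{2K+1}{2K+4}$.\;
\caption{\texttt{Test}$(v)$}\label{alg:test}
\end{algorithm}

\medskip
We begin with the counting bound of \cite{ER}, adjusted to our threshold.

\begin{lemma}\label{lem:light}
Every heavy vertex $v$ has $p_v\ge3/4$.
\end{lemma}
\begin{proof}
The degrees sum to $2m$, so there are at most $2m/\theta\le\theta/4<d(v)/4$ heavy vertices in $G$.
\end{proof}

\begin{lemma}\label{lem:test}
For a heavy vertex $v$, \texttt{Test}$(v)$ makes at most $2$ draws in expectation and accepts with probability exactly $\frac1{4p_v}$.
\end{lemma}
\begin{proof}
Write $p=p_v$ and $q=1-p$, and let $T\le\infty$ be the number of draws. The \emph{lead} is the number of light draws minus the number of heavy draws so far. It never exceeds $1$, and each draw that is made adds $p-q$ to it in expectation. By Lemma~\ref{lem:light}, $p-q\ge\frac12$. Taking the expected lead after $\min(T,t)$ draws gives
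\[
\frac12\sum_{i=1}^{t}P[T\ge i]\le1\qquad\text{for every }t.
\]
Hence $E[T]\le2$, and in particular the test stops with probability $1$.

If $q=0$, then $K=0$ and the test accepts with probability $1/4$, as required. Assume $q>0$. We have $K=k$ exactly when the first $2k$ draws contain $k$ of each type, the lead is never positive during them, and the next draw is light. The number of such patterns is the Catalan number\footnote{Among the $\binom{2k}{k}$ patterns with $k$ draws of each type, consider those whose lead reaches $1$. Swapping the two types after the first such moment is a bijection onto the patterns with $k+1$ light and $k-1$ heavy draws. This leaves $\binom{2k}{k}-\binom{2k}{k+1}=\frac1{k+1}\binom{2k}{k}$ patterns.} $C_k=\frac{(2k)!}{k!\,(k+1)!}$. Thus $P[K=k]=C_k\,p^{k+1}q^k$, and so
\[
\frac{P[K=k+1]}{P[K=k]}=pq\,\frac{(2k+2)(2k+1)}{(k+1)(k+2)}=4pq\,\frac{2k+1}{2k+4}.
\]
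The test stops with probability $1$, and $K\ge1$ exactly when the first draw is heavy. Therefore
\[
P[\text{accept}]=\sum_{k\ge0}P[K=k]\,\frac{2k+1}{2k+4}
=\frac1{4pq}\sum_{k\ge0}P[K=k+1]
=\frac{q}{4pq}=\frac1{4p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that one attempt returns each directed edge with probability $\frac1{5n\theta}$.

Lines 1 and 2 of Algorithm~\ref{alg:attempt} select each light edge with probability $\frac1{n\theta}$, and never select a heavy one. A light edge can be returned only on line 3, so it is returned with probability $\frac1{5n\theta}$.

A heavy edge $(v,w)$ can be returned only on line 4. This happens when one of the $p_vd(v)$ light edges into $v$ is selected, line 3 does not return, the test accepts, and $w$ is picked. By Lemma~\ref{lem:test}, the probability of this is
\[
\frac{p_vd(v)}{n\theta}\cdot\frac45\cdot\frac1{4p_v}\cdot\frac1{d(v)}=\frac1{5n\theta}.
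\]

\paragraph{Uniformity.} The attempts are independent, and each gives all $2m$ directed edges the same positive probability. So some attempt succeeds almost surely, and the first edge returned is uniform.

\paragraph{Time complexity.} An attempt succeeds with probability $\frac{2m}{5n\theta}$. Since $\theta\le4\sqrt M$, the expected number of attempts is at most $10n\sqrt M/m$. Each attempt takes $O(1)$ expected time by Lemma~\ref{lem:test}; the last step of the test only needs one uniform integer from $[2K+4]$. Whether an attempt is made depends only on the earlier attempts, so the total expected time is $O(1)$ times the expected number of attempts, which is $O(n\sqrt M/m)$.
\end{proof}

\section{Approximate sampling and random edge queries}\label{sec:consequences}
Let $M=O(m)$. An exactly uniform edge is pointwise $\epsilon$-close to uniform for every $\epsilon$. So Theorem~\ref{thm:main} also gives the $O(\frac n{\sqrt m}\log\frac1\epsilon)$ bound of \cite{Tetek} for $\epsilon\le\frac12$, with the dependence on $\epsilon$ removed. Likewise, the random edge queries of any algorithm can be answered by independent runs of the sampler. This costs $O(n/\sqrt m)$ expected time per query and leaves the output distribution of the algorithm unchanged.

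\end{document}
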